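\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Disc}{\mathbb D}

\title{Undecidability of bifurcations in pencils of planar polynomial vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that no algorithm decides whether a pencil $X+\epsilon Y$ of planar polynomial vector fields with rational coefficients is structurally stable for all $0<\epsilon\le1$. This remains true when $X$ and the degree are fixed, and when every member of the pencil has the same nine hyperbolic equilibria and no periodic orbit. The only possible bifurcation is then a saddle connection. For small $\epsilon$ the separatrices cross a sequence of thin layers. By rescaling in these layers, we show that their splitting can be made to reproduce any finite sum of cosines whose phases are $\pi$ times integer polynomials in a large variable $t$, plus integer multiples of $\pi/t$. We then show that the sign of such a sum can detect the solvability of an arbitrary Diophantine equation.
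\end{abstract}

\section{Introduction}\label{sec:intro}
Flows in the plane are among the best understood dynamical systems. They cannot be chaotic, and the structurally stable ones have a simple description \cite{AP,PP}. For polynomial vector fields, a bound on the number of limit cycles in terms of the degree has recently been announced \cite{OAI}. Yet there is no general procedure for finding out whether a given polynomial family loses structural stability. It is natural to ask whether such a procedure can exist.

We consider the simplest families, the \emph{pencils}
\begin{equation}\label{eq:pencil}
(\dot x,\dot y)=X(x,y)+\epsilon Y(x,y),\qquad 0<\epsilon\le1,
\end{equation}
where $X$ and $Y$ are polynomial vector fields with rational coefficients. Up to a scaling of time, \eqref{eq:pencil} is the ray $(X+Y)+\lambda X$, $\lambda\ge0$. By the \emph{bifurcation problem} we mean the following: given $X$ and $Y$, decide whether all the systems \eqref{eq:pencil} are structurally stable on the disc $\Disc=\{x^2+y^2\le4\}$.

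Coppel \cite{Cop} asked whether the phase portraits of quadratic systems can be characterized by algebraic inequalities on the coefficients. In any given degree, such a characterization over $\Q$ would solve the bifurcation problem by Tarski's algorithm. Dumortier and Fiddelaers \cite{DF} showed that algebraic inequalities do not suffice, even in degree two. But this does not exclude an algorithm of some other kind. Arnold drew the same distinction for the stability of equilibria in higher dimensions. He proved that this problem is algebraically unsolvable \cite{Arn70}, and then asked whether it is algorithmically unsolvable \cite{Arn76}. The bifurcation problem is the corresponding algorithmic form of Coppel's question, in arbitrary degree.

The undecidability results for differential equations that we know of use features which \eqref{eq:pencil} does not have. Da Costa and Doria \cite{dCD} work with vector fields built from elementary transcendental functions. Gra\c ca \textit{et al.} \cite{GBC} work with polynomial vector fields, but in a dimension large enough to simulate a Turing machine. In the plane there are positive results: Gra\c ca and Zhong \cite{GZ} compute the periodic orbits of a structurally stable system. It is also known that a planar family can have infinitely many saddle connections near a semistable cycle \cite{MP}. In that situation, however, the presence of bifurcations is never in doubt.

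In this paper we prove that the bifurcation problem is undecidable. The proof combines a Melnikov calculation with the negative solution of Hilbert's tenth problem \cite{Mat}, and both parts build on earlier ideas. Slowing a flow down near chosen points or curves, in order to weight a Melnikov integral, was used to produce limit cycles in \cite{GPT,DMT,Lun}. Liu \textit{et al.} \cite{LQS} design a first variation by composing conjugates of simple flows. Our rescaling of the layers is the family chart of a blowup \cite{DR,KS}, although no blowup theory is needed. The idea of reading a Diophantine equation from the sign of a function of one real variable is due to Richardson \cite{Ric}; see also \cite{Wang,Lac}. Those papers use nested sines, such as $\sin(t\sin t^3)$. A Melnikov function of our pencils contains no nested sines, so we give an encoding that avoids them.

The plan of the paper is as follows. In section~\ref{sec:prelim} we state the two classical theorems that we use and introduce a class of pencils. Their phase portraits are described in section~\ref{sec:portrait}, and section~\ref{sec:main} gives an overview of the results. In section~\ref{sec:layers} we compute the splitting of the separatrices. In section~\ref{sec:realization} we show that it can be prescribed using rational coefficients only. The arithmetic part of the argument is in section~\ref{sec:arith}, and the two parts are combined in section~\ref{sec:undecidable}. Section~\ref{sec:conclusions} discusses what is left open.

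\section{Preliminaries}\label{sec:prelim}

\subsection{Structural stability}
\begin{definition}
A $C^1$ vector field on $\Disc$, transverse to $\partial\Disc$, is \emph{structurally stable} if every sufficiently $C^1$-close vector field is topologically equivalent to it on $\Disc$. A \emph{saddle connection} is a non-constant orbit that tends to a saddle in both forward and backward time.
\end{definition}

\begin{theorem}[\cite{AP,PP}]\label{thm:AP}
A $C^1$ vector field on $\Disc$, transverse to $\partial\Disc$, is structurally stable if and only if it has finitely many equilibria and periodic orbits, all of them hyperbolic, and no saddle connection.
\end{theorem}

\subsection{Diophantine sets and cosine sums}
Let $\N=\{0,1,2,\dots\}$. A set $S\subset\N$ is \emph{recursively enumerable} if some algorithm lists its elements. There are recursively enumerable sets for which membership is undecidable.

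\begin{theorem}[Davis, Putnam, Robinson and Matiyasevich \cite{Mat}]\label{thm:DPRM}
For every recursively enumerable $S\subset\N$ there are $\nu\ge1$ and $P\in\Z[a,m_1,\dots,m_\nu]$ such that, for $a\in\N$, the equation $P(a,m)=0$ has a solution $m\in\Z^\nu$ if and only if $a\in S$.
\end{theorem}

\begin{definition}\label{def:phase}
An \emph{admissible phase} of degree at most $J$ is a function
\[
\Phi(t)=\pi\sum_{j\in\{-1,1,2,\dots,J\}}n_jt^j,\qquad n_j\in\Z .
\]
A \emph{cosine sum} is a function $\sum_{k=1}^Kc_k\cos\Phi_k(t)$ with real $c_k$ and admissible phases $\Phi_k$.
\end{definition}

\subsection{Normalized equations}\label{sec:normalized}
Put $\sigma=x^2+y^2$ and $s=\sigma-2$, and let
\[
E_{\rm rad}=x\partial_x+y\partial_y,\qquad E_{\rm rot}=-y\partial_x+x\partial_y .
\]
Given three polynomials $Q$, $p$ and $A$ in $s$, we consider the pencil defined by
\begin{equation}\label{eq:XY}
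\begin{aligned}
X&=(1-s^2)\bigl(Q\,E_{\rm rad}+\sigma p\,E_{\rm rot}\bigr),\\
Y&=(1-s^2)E_{\rm rad}+\bigl((1-s^2)(x^2-y^2)A+2xy\,sQ\bigr)E_{\rm rot}.
\end{aligned}
\end{equation}
Let $\psi$ be twice the polar angle, so that $x^2-y^2=\sigma\cos\psi$ and $2xy=\sigma\sin\psi$. Away from the origin, and after division by $2\sigma$, the system $X+\epsilon Y$ becomes
\begin{equation}\label{eq:polar}
\begin{aligned}
\dot s&=(1-s^2)(Q+\epsilon),\\
\dot\psi&=(1-s^2)(p+\epsilon A\cos\psi)+\epsilon sQ\sin\psi .
\end{aligned}
\end{equation}

The three polynomials will be specified by their jets on a finite set $Z=Z_{\rm tw}\sqcup Z_{\rm sa}\subset(-1,1)$. We call the elements of $Z_{\rm tw}$ \emph{twist sites} and those of $Z_{\rm sa}$ \emph{sampling sites}. Each $z\in Z$ carries an even integer $\mu_z\ge2$, a sign $e_z=\pm1$ and a real number $\kappa_z$. At a sampling site we take $\mu_z=2$, $e_z=1$ and $\kappa_z=0$, and we also choose a weight $c_z\in[-1,1]$. Fix an even integer $L\ge2\max_z\mu_z+2$. Near a site $z$ we always write $u=s-z$. Finally, let
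\begin{equation}\label{eq:theta}
I(\mu)=\int_{-\infty}^\infty\frac{dv}{1+v^\mu}=\frac{2\pi}{\mu\sin(\pi/\mu)},
\qquad
\theta_z(\epsilon)=\kappa_zI(\mu_z)\,\epsilon^{-e_z/\mu_z}.
\end{equation}
The following assumptions are in force in sections~\ref{sec:portrait} and~\ref{sec:layers}. We show in section~\ref{sec:realization} how to satisfy them.

\begin{assumption}\label{asu:Q}
$Q>0$ on $\R\setminus Z$, and $Q=u^{\mu_z}+\mathcal O(u^L)$ at each $z\in Z$.
\end{assumption}

\begin{assumption}\label{asu:R}
$p=QR'$, where $R$ is a real rational function whose finite poles all lie in $Z$. Moreover $R(\pm1)=0$, and $R=-\kappa_zu^{-e_z}+\mathcal O(u^L)$ at each $z\in Z$.
\end{assumption}

\begin{assumption}\label{asu:A}
$A=\sum_{z\in Z_{\rm sa}}c_zA_z$, where the polynomial $A_z$ is $1+\mathcal O(u^L)$ at $z$ and $\mathcal O(u^L)$ at every other site.
\end{assumption}

\begin{assumption}\label{asu:balance}
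$\sum_{z\in Z}\theta_z(\epsilon)=0$ for all $\epsilon>0$.
\end{assumption}

Note that $QR'$ is indeed a polynomial, since $R'$ has at most double poles and $\mu_z\ge2$.

\section{Analysis of the phase portrait}\label{sec:portrait}

\subsection{Equilibria and periodic orbits}
\begin{proposition}\label{prop:portrait}
Let $\epsilon>0$. The field $X+\epsilon Y$ points into $\Disc$ along $\partial\Disc$ and has no periodic orbit. Its equilibria are the nine hyperbolic points listed in Table~\ref{tab:eq}.
\end{proposition}

\begin{table}[h]
\centering
\caption{The equilibria of $X+\epsilon Y$ for $\epsilon>0$.}\label{tab:eq}
\medskip
\begin{tabular}{|c|c|c|}
\hline
$(x,y)$ & $(s,\psi \bmod 2\pi)$ & Type\\
\hline\hline
$(0,0)$ & -- & sink\\
\hline
$(\pm1,0)$ & $(-1,0)$ & saddle\\
\hline
$(0,\pm1)$ & $(-1,\pi)$ & source\\
\hline
$(\pm\sqrt3,0)$ & $(1,0)$ & saddle\\
\hline
$(0,\pm\sqrt3)$ & $(1,\pi)$ & sink\\
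\hline
\end{tabular}
\end{table}

\begin{proof}
Since $Q+\epsilon>0$, the sign of $\dot s$ is that of $1-s^2$. So the field points inwards at $s=2$. Apart from the origin, equilibria and periodic orbits can only lie on the invariant circles $s=\pm1$. On these circles $\dot\psi=\pm\epsilon Q(\pm1)\sin\psi$, with $Q(\pm1)>0$. This gives the eight points in the table and excludes periodic orbits. At these points the linearization of \eqref{eq:polar} is triangular, with eigenvalues
\[
\mp2\bigl(Q(\pm1)+\epsilon\bigr)\quad\text{and}\quad\pm\epsilon Q(\pm1)\cos\psi .
\]
The second eigenvalue belongs to the direction along the circle. At the origin the linear part of $X+\epsilon Y$ is $-3(Q(-2)+\epsilon)E_{\rm rad}$.
\end{proof}

\subsection{Saddle connections}
Regard $\psi$ as a real variable. In the strip $-1<s<1$, the orbits of \eqref{eq:polar} are the graphs of the solutions of
\begin{equation}\label{eq:orbit}
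\frac{d\psi}{ds}=\frac{p}{Q+\epsilon}+\alpha\cos\psi+\beta\sin\psi,
\qquad
\alpha=\frac{\epsilon A}{Q+\epsilon},\qquad
\beta=\frac{\epsilon sQ}{(1-s^2)(Q+\epsilon)}.
\end{equation}
These solutions exist on all of $(-1,1)$. Let $\psi^-(s)$ be the unstable separatrix of $(s,\psi)=(-1,0)$, and let $\psi^+(s)$ be the stable separatrix of $(s,\psi)=(1,0)$. Fix $\rho\in(0,1)$ so small that the intervals $U_z=[z-\rho,z+\rho]$, $z\in Z$, are disjoint and lie in $(-1+\rho,1-\rho)$. With $s_*=1-\rho$, we define the \emph{splitting}
\[
\Delta(\epsilon)=\psi^-(s_*)-\psi^+(s_*).
\]
Separatrices of hyperbolic saddles depend continuously on parameters, so $\Delta$ is continuous for $\epsilon>0$.

\begin{proposition}\label{prop:criterion}
Let $\epsilon>0$. If $\Delta(\epsilon)\in2\pi\Z$, then $X+\epsilon Y$ has a saddle connection and is not structurally stable on $\Disc$. Otherwise it is structurally stable on $\Disc$.
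\end{proposition}
\begin{proof}
The unstable separatrices of the saddles on $s=1$ run along that circle to the sinks. Each saddle on $s=-1$ has one unstable separatrix in $s<-1$, which tends to the origin, and one in $-1<s<1$. So a saddle connection must cross the strip from $(-1,2\pi i)$ to $(1,2\pi j)$ for some $i,j\in\Z$. Since \eqref{eq:orbit} is $2\pi$-periodic in $\psi$, such an orbit exists exactly when $\Delta\in2\pi\Z$. Now apply Proposition~\ref{prop:portrait} and Theorem~\ref{thm:AP}.
\end{proof}

\section{Main results}\label{sec:main}
For $\epsilon=0$, the radial speed in \eqref{eq:polar} vanishes on each circle $s=z$, $z\in Z$. For $\epsilon>0$, this circle is replaced by a layer of width $\epsilon^{1/\mu_z}$, which orbits cross slowly. Table~\ref{tab:layers} shows what each kind of layer does to the angle. Twist layers set the angle, and sampling layers record its cosine.

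\begin{table}[h]
\centering
\caption{Leading effect of a layer on $\psi$.}\label{tab:layers}
\medskip
\begin{tabular}{|c|c|}
\hline
Site & Change of $\psi$\\
\hline\hline
twist, $e_z=1$ & large rotation $\kappa_zI(\mu_z)\epsilon^{-1/\mu_z}$\\
\hline
twist, $e_z=-1$ & small rotation $\kappa_zI(\mu_z)\epsilon^{1/\mu_z}$\\
\hline
sampling & $\pi c_z\sqrt\epsilon\,\cos\psi$\\
\hline
\end{tabular}
\end{table}

\subsection{Splitting of separatrices}
The first result says that every cosine sum occurs as a splitting.

\medskip\noindent
\textsc{Theorem}~\ref{thm:realization}. \textit{Let $\Phi_1,\dots,\Phi_K$ be admissible phases of degree at most $J$, and let $M$ be a positive multiple of $2\cdot J!$. There are polynomial vector fields $X,Y^0,\dots,Y^K$ with rational coefficients such that, for $c\in[-1,1]^K$ and $Y=Y^0+\sum_kc_kY^k$, the pair $X,Y$ has the form \eqref{eq:XY}, satisfies Assumptions~\ref{asu:Q}--\ref{asu:balance}, and has splitting
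\[
\Delta(\epsilon)=\pi\sqrt\epsilon\,\sum_{k=1}^Kc_k\cos\Phi_k(\epsilon^{-1/M})+\mathcal O(\epsilon),
\]
uniformly in $c$.}

\subsection{Undecidability}
The second result embeds any recursively enumerable set into the bifurcation problem.

\medskip\noindent
\textsc{Theorem}~\ref{thm:reduction}. \textit{Let $S\subset\N$ be recursively enumerable. There are an integer $n$, a polynomial vector field $X$ and a computable sequence of polynomial vector fields $Y_a$, $a\in\N$, all with rational coefficients and of degree at most $n$, with the following properties.
\begin{itemize}
\item[(i)] For all $a\in\N$ and $0<\epsilon\le1$, the field $X+\epsilon Y_a$ is as described in Proposition~\ref{prop:portrait}.
\item[(ii)] If $a\notin S$, then $X+\epsilon Y_a$ is structurally stable on $\Disc$ for all $0<\epsilon\le1$.
\item[(iii)] If $a\in S$, then $X+\epsilon Y_a$ has a saddle connection for infinitely many $\epsilon\in(0,1]$.
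\end{itemize}}

Hence the bifurcation problem is undecidable, even with $X$ and the degree fixed. Moreover, there is no computable bound on how far $\epsilon$ must be decreased before the first bifurcation appears. These two statements form Theorem~\ref{thm:undecidable}.

\section{Passage through the layers}\label{sec:layers}
In this section $0<\epsilon\le1$. Constants $C$, and those implied by $\mathcal O(\cdot)$, may depend on $Z$, $Q$, $R$, $\rho$ and the $A_z$. They do not depend on $\epsilon$, on $s$ or on the weights $c_z\in[-1,1]$. By Assumption~\ref{asu:Q},
\begin{equation}\label{eq:Qlower}
Q\ge C^{-1}u^{\mu_z}\quad\text{on }U_z .
\end{equation}

\subsection{Twist layers}
We begin with the part of \eqref{eq:orbit} that does not depend on $\psi$. Let
\[
\Theta(s)=\int_{-1}^s\frac{p}{Q+\epsilon}\,ds .
\]

\begin{lemma}\label{lem:twist}
If $s\in[-1,1]$ is not an interior point of any $U_z$ with $z\in Z_{\rm tw}$, then
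\[
\Theta(s)=R(s)+\sum_{z<s}\theta_z(\epsilon)+\mathcal O(\epsilon).
\]
In particular $\Theta(1)=\mathcal O(\epsilon)$.
\end{lemma}
\begin{proof}
Outside the intervals $U_z$, $z\in Z_{\rm tw}$, the function $R'/Q$ is bounded, because $R'=\mathcal O(u^{L-1})$ at the sampling sites. There we have
\begin{equation}\label{eq:outer}
\frac{p}{Q+\epsilon}=R'-\frac{\epsilon R'}{Q+\epsilon}=R'+\mathcal O(\epsilon).
\end{equation}
Since $R(-1)=0$, it is therefore enough to show that, for each twist site $z$,
\begin{equation}\label{eq:jump}
\int_{U_z}\frac{QR'}{Q+\epsilon}\,ds=R(z+\rho)-R(z-\rho)+\theta_z(\epsilon)+\mathcal O(\epsilon).
\end{equation}

Drop the index $z$ and write $R=R_0+R_1$, with $R_0=-\kappa u^{-e}$. The function $R_1=\mathcal O(u^L)$ is analytic on $U_z$, and $R_1'/Q$ is bounded by \eqref{eq:Qlower}. As in \eqref{eq:outer}, $R_1$ contributes its increment over $U_z$, up to $\mathcal O(\epsilon)$. For $R_0$ we use $|R_0'|\le Cu^{-2}$ and
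\[
\left|\frac{Q}{Q+\epsilon}-\frac{u^\mu}{u^\mu+\epsilon}\right|
=\frac{\epsilon\,|Q-u^\mu|}{(Q+\epsilon)(u^\mu+\epsilon)}
\le C\epsilon|u|^{L-2\mu}\le C\epsilon u^2 .
\]
So, with an error $\mathcal O(\epsilon)$, we may replace $Q$ by $u^\mu$ in the contribution of $R_0$. We evaluate the resulting integral by the rescaling $u=\epsilon^{1/\mu}v$.

If $e=1$, then
\[
\int_{-\rho}^{\rho}\frac{\kappa u^{\mu-2}}{u^\mu+\epsilon}\,du
=\kappa\epsilon^{-1/\mu}\int_{-\infty}^\infty\frac{v^{\mu-2}\,dv}{1+v^\mu}
-\kappa\int_{|u|>\rho}\frac{u^{\mu-2}\,du}{u^\mu+\epsilon}
=\theta_z(\epsilon)-\frac{2\kappa}{\rho}+\mathcal O(\epsilon).
\]
Here the integral over $v$ equals $I(\mu)$, by the substitution $v\mapsto1/v$. If $e=-1$, then
\[
-\int_{-\rho}^{\rho}\frac{\kappa u^\mu}{u^\mu+\epsilon}\,du
=-2\kappa\rho+\kappa\int_{-\rho}^\rho\frac{\epsilon\,du}{u^\mu+\epsilon}
=\theta_z(\epsilon)-2\kappa\rho+\mathcal O(\epsilon).
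\]
In each case the term containing $\rho$ is the increment of $R_0$ between the ends of $U_z$. This proves \eqref{eq:jump}. The last statement follows from $R(1)=0$ and Assumption~\ref{asu:balance}.
\end{proof}

\subsection{Near the saddles}
One eigenvalue of each saddle tends to zero with $\epsilon$. The next lemma shows that this does no harm.

\begin{lemma}\label{lem:ends}
We have $\beta\sin\psi^-=\mathcal O(\epsilon)$ on $(-1,s_*]$, and $\beta\sin\psi^+=\mathcal O(\epsilon)$ on $[s_*,1)$.
\end{lemma}
\begin{proof}
We have $|\beta|\le\epsilon/(1-|s|)$ and $s\beta\ge0$. For $1-\rho\le|s|\le1$, the polynomial $Q$ is bounded away from zero. So on this set the first two terms on the right of \eqref{eq:orbit} are together bounded by a constant $C_0$. Choose $0<\rho_0\le\rho$ with $C_0\rho_0<\pi$.

On $(-1,-1+\rho_0]$, and as long as $|\psi^-|<\pi$, we have $\psi^-\beta\sin\psi^-\le0$. Hence $d|\psi^-|/ds\le C_0$ almost everywhere. Since $\psi^-\to0$ as $s\to-1$, it follows that $|\psi^-|\le C_0(1+s)<\pi$ on the whole interval. There $|\beta\sin\psi^-|\le C_0\epsilon$. On $[-1+\rho_0,s_*]$ we simply have $|\beta|\le\epsilon/\rho_0$. The proof for $\psi^+$ is the same, with $s$ decreasing from $1$.
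\end{proof}

\subsection{Sampling layers}
We can now compute the splitting.

\begin{proposition}\label{prop:splitting}
Let $\Psi_z(\epsilon)=\sum_{z'<z}\theta_{z'}(\epsilon)$. Then
\[
\Delta(\epsilon)=\pi\sqrt\epsilon\sum_{z\in Z_{\rm sa}}c_z\cos\Psi_z(\epsilon)+\mathcal O(\epsilon).
\]
\end{proposition}
\begin{proof}
Outside the intervals $U_z$, $z\in Z_{\rm sa}$, the function $A/Q$ is bounded, by Assumption~\ref{asu:A} and \eqref{eq:Qlower}. So $\alpha=\mathcal O(\epsilon)$ there. On $U_z$ with $z\in Z_{\rm sa}$ we have, since $L\ge6$,
\begin{equation}\label{eq:alpha}
\alpha-\frac{c_z\epsilon}{u^2+\epsilon}
=\frac{\epsilon(A-c_z)}{Q+\epsilon}+\frac{c_z\epsilon(u^2-Q)}{(Q+\epsilon)(u^2+\epsilon)}=\mathcal O(\epsilon).
\end{equation}
The rescaling $u=\sqrt\epsilon\,v$ gives
\begin{equation}\label{eq:mass}
\int_{-\rho}^\rho\frac{\epsilon\,du}{u^2+\epsilon}=\pi\sqrt\epsilon+\mathcal O(\epsilon).
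\end{equation}
In particular $\int_{-1}^1|\alpha|\,ds=\mathcal O(\sqrt\epsilon)$.

Let $\chi=\psi^--\Theta$, so that $\chi\to0$ as $s\to-1$. By \eqref{eq:orbit} and Lemma~\ref{lem:ends},
\[
\chi'=\alpha\cos(\Theta+\chi)+\mathcal O(\epsilon)\quad\text{on }(-1,s_*].
\]
It follows first that $\chi=\mathcal O(\sqrt\epsilon)$. Then, because $|\cos(\Theta+\chi)-\cos\Theta|\le|\chi|$,
\[
\chi(s_*)=\int_{-1}^{s_*}\alpha\cos\Theta\,ds+\mathcal O(\epsilon).
\]
The size of $\Theta$ plays no role in this estimate. On $U_z$ with $z\in Z_{\rm sa}$, Lemma~\ref{lem:twist} gives $\cos\Theta=\cos\Psi_z+\mathcal O(u^2+\epsilon)$. Together with \eqref{eq:alpha} and \eqref{eq:mass}, this yields
\[
\psi^-(s_*)-\Theta(s_*)=\pi\sqrt\epsilon\sum_{z\in Z_{\rm sa}}c_z\cos\Psi_z+\mathcal O(\epsilon).
\]

On $[s_*,1)$ we have $\alpha=\mathcal O(\epsilon)$, so $(\psi^+-\Theta)'=\mathcal O(\epsilon)$ by Lemma~\ref{lem:ends}. As $s\to1$, the function $\psi^+-\Theta$ tends to $-\Theta(1)=\mathcal O(\epsilon)$. Hence $\psi^+(s_*)-\Theta(s_*)=\mathcal O(\epsilon)$, and the result follows by subtraction.
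\end{proof}

\section{On the realization of cosine sums}\label{sec:realization}
Fix admissible phases $\Phi_k(t)=\pi\sum_jn_{kj}t^j$, $k=1,\dots,K$, where $j$ runs over $\{-1,1,2,\dots,J\}$. Let $M$ be a positive multiple of $2\cdot J!$, and put $t=\epsilon^{-1/M}$. By \eqref{eq:theta}, a twist site with
\begin{equation}\label{eq:kappa}
\mu=\frac{M}{|j|},\qquad e=\operatorname{sign}j,\qquad
\kappa=\kappa_{kj}:=\frac{n_{kj}M}{2|j|}\sin\frac{\pi|j|}{M}
\end{equation}
produces the rotation $\pi n_{kj}t^j$. Note that $\mu$ is an even integer. We will place one such site before the $k$th sampling site, and the opposite one after it.

The numbers $\kappa_{kj}$ are in general irrational. Since $M$ is even, they lie in $\mathbb K=\Q(\cos(\pi/M))$, which is a totally real Galois extension of $\Q$. Let $\mathcal G$ be its Galois group. To obtain rational coefficients we include all the conjugate sites as well, and we put them where their rotations cancel before any sampling takes place.

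\begin{lemma}\label{lem:sites}
There is a set of sites $Z\subset\mathbb K\cap(-1,1)$, with rational sampling sites $z_1,\dots,z_K$ and with $\kappa_z\in\mathbb K$, such that:
\begin{itemize}
\item[(i)] $Z$ is $\mathcal G$-invariant, and $(\mu_{\tau z},e_{\tau z},\kappa_{\tau z})=(\mu_z,e_z,\tau\kappa_z)$ for all $\tau\in\mathcal G$ and $z\in Z$;
\item[(ii)] Assumption~\ref{asu:balance} holds, and $\Psi_{z_k}(\epsilon)=\Phi_k(t)$ for $k=1,\dots,K$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose disjoint open intervals $V_1,\dots,V_K\subset(0,1)$ and rational points $z_k\in V_k$. The map $\zeta\mapsto(\tau\zeta)_{\tau\in\mathcal G}$ sends a $\Q$-basis of $\mathbb K$ to an $\R$-basis of $\R^{\mathcal G}$, so its image is dense. Hence for each $(k,j)$ we can choose $\zeta^-_{kj},\zeta^+_{kj}\in\mathbb K\cap V_k$ with
\[
\zeta^-_{kj}<z_k<\zeta^+_{kj},\qquad
\tau\zeta^\pm_{kj}\in(-1,0)\quad\text{for all }\tau\ne{\rm id},
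\]
and so that all the numbers $\tau\zeta^\pm_{kj}$, $\tau\in\mathcal G$, are distinct. These numbers are the twist sites. To $\tau\zeta^\mp_{kj}$ we assign $\mu$ and $e$ as in \eqref{eq:kappa}, and $\kappa=\pm\tau\kappa_{kj}$. Then (i) holds.

The two sites of each pair $\{\tau\zeta^-_{kj},\tau\zeta^+_{kj}\}$ have opposite values of $\theta_z(\epsilon)$. This gives Assumption~\ref{asu:balance}. It also shows that a pair contributes to $\Psi_{z_k}$ only if $z_k$ separates its two members. This happens exactly for the pairs $\{\zeta^-_{kj},\zeta^+_{kj}\}$ with the same index $k$ and with $\tau={\rm id}$. Therefore $\Psi_{z_k}=\sum_j\pi n_{kj}t^j=\Phi_k(t)$.
\end{proof}

\begin{theorem}\label{thm:realization}
Let $\Phi_1,\dots,\Phi_K$ be admissible phases of degree at most $J$, and let $M$ be a positive multiple of $2\cdot J!$. There are polynomial vector fields $X,Y^0,\dots,Y^K$ with rational coefficients such that, for $c\in[-1,1]^K$ and $Y=Y^0+\sum_kc_kY^k$, the pair $X,Y$ has the form \eqref{eq:XY}, satisfies Assumptions~\ref{asu:Q}--\ref{asu:balance}, and has splitting
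\[
\Delta(\epsilon)=\pi\sqrt\epsilon\,\sum_{k=1}^Kc_k\cos\Phi_k(\epsilon^{-1/M})+\mathcal O(\epsilon),
\]
uniformly in $c$.
\end{theorem}
\begin{proof}
Take the sites of Lemma~\ref{lem:sites}, and let $W=\prod_{z\in Z}(s-z)\in\Q[s]$. A Hermite interpolation problem has a unique solution whose degree is less than the number of conditions. If the data lie in $\mathbb K$ and the conditions are permuted by $\mathcal G$, then this solution is fixed by $\mathcal G$, and so it has rational coefficients. By Lemma~\ref{lem:sites}(i), this applies to each of the three problems below.

First let $Q_0\in\Q[s]$, of degree less than $L|Z|$, satisfy $Q_0\equiv u^{\mu_z}$ modulo $u^L$ at every site. The function $Q_0/W^L$ is continuous on $\R\setminus Z$. It tends to $+\infty$ at the sites and to $0$ at infinity, so it is bounded below. For a large integer $\lambda$, the polynomial $Q=Q_0+\lambda W^L$ therefore satisfies Assumption~\ref{asu:Q}.

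Next, note that $u^{-e_z}W$ is a polynomial for every site $z$. Let $T\in\Q[s]$ satisfy $T(\pm1)=0$, and $T\equiv-\kappa_zu^{-e_z}W$ modulo $u^{L+1}$ at every site. Then $R=T/W$ and $p=QR'\in\Q[s]$ satisfy Assumption~\ref{asu:R}.

Finally, since $z_k$ is rational, there is $A_{z_k}\in\Q[s]$ as in Assumption~\ref{asu:A}. Put $c_{z_k}=c_k$. The field $X$ in \eqref{eq:XY} does not depend on $c$, and $Y$ depends affinely on $c$. This defines $Y^0,\dots,Y^K$. The formula for $\Delta$ follows from Proposition~\ref{prop:splitting} and Lemma~\ref{lem:sites}(ii).
\end{proof}

\section{Cosine sums and Diophantine equations}\label{sec:arith}
A cosine sum has only one variable, whereas a Diophantine equation has many. We will store the unknowns as the digits of $t$ in base $N$, where $N$ is the integer nearest to $t$, and recover them from the functions
\[
\xi_j(t)=\frac{\sin(\pi t^j)}{\sin(\pi/t)},\qquad t\ge2,\quad j\ge1 .
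\]
We often use the bounds $2/t\le\sin(\pi/t)\le\pi/t$.

\subsection{Digits}
Fix $r\ge1$. For $b=(b_1,\dots,b_r)$ and $j\ge1$, expand
\begin{equation}\label{eq:expand}
\Bigl(N+\sum_{i=1}^rb_iN^{-i}\Bigr)^j=\sum_{l\ge-j}\Gamma_{j,l}(b)\,N^{-l}.
\end{equation}
The sum is finite, and each $\Gamma_{j,l}\in\Z[b]$ has degree at most $j$. A monomial $b_{i_1}\cdots b_{i_q}$ occurs in $\Gamma_{j,1}$ only if $i_1+\dots+i_q=j+1-q$. Hence, for $j\le r$,
\begin{equation}\label{eq:triangular}
\Gamma_{j,1}(b)=jb_j+(\text{terms of degree at least two in }b_1,\dots,b_{j-1}).
\end{equation}
For example, $\Gamma_{1,1}=b_1$, $\Gamma_{2,1}=2b_2$ and $\Gamma_{3,1}=3b_3+3b_1^2$.

The first lemma shows that $(\xi_1,\dots,\xi_r)$ comes arbitrarily close to every point of a lattice.

\begin{lemma}\label{lem:forward}
Let $h=2\cdot r!$ and $w\in(h^2\Z)^r$. There is a sequence of values $t\to\infty$ along which $\xi_j(t)\to w_j$ for $j\le r$, and $\xi_{r+1}(t)$ stays bounded.
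\end{lemma}
\begin{proof}
By \eqref{eq:triangular} we can solve the equations $\Gamma_{j,1}(b)=w_j$ successively with $b_j\in h\Z$. Indeed, if $b_1,\dots,b_{j-1}\in h\Z$, then the equation prescribes a value of $jb_j$ in $h^2\Z$, and $j$ divides $h$. Now let $t=N+\sum_ib_iN^{-i}$, where $N\to\infty$ through the even integers. The terms of \eqref{eq:expand} with $l\le0$ are even integers. So
\[
\sin(\pi t^j)=\pi\Gamma_{j,1}(b)N^{-1}+\mathcal O(N^{-2}),
\]
and $\xi_j(t)\to\Gamma_{j,1}(b)$ for every $j\le r+1$.
\end{proof}

The second lemma is a converse. Whenever the $\xi_j$ are not too large, they are close to a finer lattice.

\begin{lemma}\label{lem:converse}
There are positive integers $D$, $B$ and $t_0$, depending only on $r$, with the following property. If $t\ge t_0$ and $|\xi_j(t)|\le t^{1/B}$ for $j=1,\dots,r+1$, then there is $w\in(D^{-1}\Z)^r$ with $|\xi_j(t)-w_j|\le t^{-1/2}$ for $j=1,\dots,r$.
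\end{lemma}
\begin{proof}
Let $t\ge2$ and $\gamma=\max(1,|\xi_1(t)|,\dots,|\xi_{r+1}(t)|)$. In this proof $\mathcal O_*(N^{-l})$ denotes a quantity bounded by $C\gamma^CN^{-l}$, where $C$ depends only on $r$. Let $N_j$ be an integer nearest to $t^j$, and put $\delta_j=t^j-N_j$ and $N=N_1$. Since $2|\delta_j|\le|\sin\pi\delta_j|\le\pi\gamma/t$, we have
\begin{equation}\label{eq:delta}
\delta_j=\mathcal O_*(N^{-1}),\qquad j=1,\dots,r+1 .
\end{equation}

Define $D_0=1$ and $D_i=(i+1)D_{i-1}^{i+1}$. We construct numbers $b_i\in D_i^{-1}\Z$ with $b_i=\mathcal O_*(1)$ such that
\begin{equation}\label{eq:digits}
t=T_i+\mathcal O_*(N^{-i-1}),\qquad T_i=N+b_1N^{-1}+\dots+b_iN^{-i},\qquad i=0,\dots,r .
\end{equation}
For $i=0$ this is \eqref{eq:delta} with $j=1$. Suppose that $1\le i\le r$ and that $b_1,\dots,b_{i-1}$ have been found. They all lie in $D_{i-1}^{-1}\Z$. Put $\omega=t-T_{i-1}=\mathcal O_*(N^{-i})$. Since $T_{i-1}=N+\mathcal O_*(N^{-1})$, the binomial theorem gives
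\[
t^{i+1}=T_{i-1}^{i+1}+(i+1)N^i\omega+\mathcal O_*(N^{-1}).
\]
By \eqref{eq:expand}, the number $T_{i-1}^{i+1}$ is within $\mathcal O_*(N^{-1})$ of $D_{i-1}^{-(i+1)}\Z$. By \eqref{eq:delta}, the number $t^{i+1}$ is within $\mathcal O_*(N^{-1})$ of $\Z$. Hence $N^i\omega=b_i+\mathcal O_*(N^{-1})$ for some $b_i\in D_i^{-1}\Z$. This $b_i$ is $\mathcal O_*(1)$ and satisfies \eqref{eq:digits}.

Let $D=D_r^r$. For $j\le r$, equation \eqref{eq:digits} gives $t^j=T_r^j+\mathcal O_*(N^{j-r-2})$. Using \eqref{eq:expand} again, we obtain
\begin{equation}\label{eq:tj}
t^j=q_j+\Gamma_{j,1}(b)N^{-1}+\mathcal O_*(N^{-2}),
\qquad q_j,\ \Gamma_{j,1}(b)\in D^{-1}\Z .
\end{equation}
In particular $q_j-N_j=\mathcal O_*(N^{-1})$. If $q_j=N_j$, then \eqref{eq:tj} determines $\delta_j$ up to $\mathcal O_*(N^{-2})$, and
\begin{equation}\label{eq:xi}
(-1)^{N_j}\xi_j(t)=\frac{\sin\pi\delta_j}{\sin(\pi/t)}
=t\delta_j+\mathcal O_*(N^{-1})=\Gamma_{j,1}(b)+\mathcal O_*(N^{-1}).
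\end{equation}

Only finitely many constants have appeared. So we can choose $B$ such that, when $\gamma\le t^{1/B}$, each of the above terms $\mathcal O_*(N^{-1})$ is at most $Ct^{-3/4}$. Choose $t_0\ge2$ such that $Ct^{-3/4}<\min(1/D,t^{-1/2})$ for $t\ge t_0$. Then $q_j=N_j$, because their difference lies in $D^{-1}\Z$. By \eqref{eq:xi} we may take $w_j=(-1)^{N_j}\Gamma_{j,1}(b)$.
\end{proof}

\begin{remark}\label{rem:enlarge}
Lemma~\ref{lem:converse} remains true if $B$ is increased, or if $D$ is replaced by a multiple. We may therefore assume that $h^2$ divides $D$, so that Lemma~\ref{lem:forward} applies to every $w\in(D\Z)^r$.
\end{remark}

\subsection{The sign of a cosine sum}
\begin{proposition}\label{prop:encoding}
Let $P\in\Z[a,m_1,\dots,m_\nu]$. There are a positive integer $d$, admissible phases $\Phi_1,\dots,\Phi_K$, and rational functions $c_1,\dots,c_K\in\Q(a)$ with $|c_k(a)|\le1$ on $\N$, such that
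\[
F_a(t)=\sum_{k=1}^Kc_k(a)\cos\Phi_k(t)
\]
has the following properties for every $a\in\N$.
\begin{itemize}
\item[(i)] If $t\ge(a+2)^d$ and $F_a(t)<t^{-d}$, then $P(a,m)=0$ for some $m\in\Z^\nu$ with $\max_i|m_i|\le t$.
\item[(ii)] If $P(a,m)=0$ for some $m\in\Z^\nu$, then each of the inequalities $F_a(t)\ge t^{-d}$ and $F_a(t)\le-t^{-d}$ holds for arbitrarily large $t$.
\end{itemize}
\end{proposition}
\begin{proof}
Take $r=2\nu$, and $D$ as in Remark~\ref{rem:enlarge}. We first remove the gap between the lattices $D\Z$ and $D^{-1}\Z$. Choose $\ell$ with $2^\ell>D^2$ and put
\[
G(a,w)=C_1\left[P\Bigl(a,\frac{w_1}D,\dots,\frac{w_\nu}D\Bigr)^2
+\sum_{i=1}^\nu\Bigl(\Bigl(\frac{w_i}D\Bigr)^\ell-\frac{w_{\nu+i}}D\Bigr)^2\right].
\]
The positive integer $C_1$ is chosen so that $G$ takes integer values on $\N\times(D^{-1}\Z)^r$. An integer solution $m$ of $P(a,m)=0$ gives a zero of $G(a,\cdot)$ in $(D\Z)^r$, namely $w_i=Dm_i$ and $w_{\nu+i}=Dm_i^\ell$. Conversely, let $w\in(D^{-1}\Z)^r$ be a zero, and put $m_i=w_i/D$ for $i\le\nu$. Then $P(a,m)=0$ and $m_i^\ell\in D^{-2}\Z$. So the $\ell$th power of the denominator of $m_i$ divides $D^2$. By the choice of $\ell$, it follows that $m\in\Z^\nu$.

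Let $g$ be the total degree of $G$. Increase $B$ so that $B\ge4g$, and define
\begin{equation}\label{eq:f}
f_a(t)=G\bigl(a,\xi_1(t),\dots,\xi_r(t)\bigr)+\sin^2(\pi/t)\sum_{j=1}^{r+1}\xi_j(t)^{2B}-\frac12 .
\end{equation}
The function $\sin^{2B}(\pi/t)f_a(t)$ is a polynomial in $\sin(\pi/t),\sin(\pi t),\dots,\sin(\pi t^{r+1})$. Each of its monomials has degree $2B$ or $2B+2$. Its coefficients are polynomials in $a$ over $\Q$, of degree at most $g$. A product of an even number of these sines is a rational linear combination of cosines of admissible phases. So for a large integer $C_2$ the function
\[
F_a(t)=\frac{\sin^{2B}(\pi/t)\,f_a(t)}{C_2(a+2)^g}
\]
has the required form, with phases independent of $a$. It has the same sign as $f_a(t)$. If $d\ge2B+1$ is so large that $2^{d-g}\ge4C_2$, then
\begin{equation}\label{eq:transfer}
t\ge(a+2)^d\ \text{ and }\ |f_a(t)|\ge\tfrac14
\quad\Longrightarrow\quad
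|F_a(t)|\ge\frac{t^{-2B}}{4C_2(a+2)^g}\ge t^{-d}.
\end{equation}

To prove (i), suppose that $t\ge(a+2)^d$ and $F_a(t)<t^{-d}$. By \eqref{eq:transfer}, $f_a(t)<1/4$. The first two terms of \eqref{eq:f} are non-negative, so each is less than $3/4$. The second term gives $|\xi_j(t)|^B\le1/\sin(\pi/t)\le t$ for $j\le r+1$. If $2^d\ge t_0$, then Lemma~\ref{lem:converse} provides $w\in(D^{-1}\Z)^r$ with $|w_j-\xi_j(t)|\le t^{-1/2}$. By the mean value theorem,
\[
\bigl|G(a,w)-G(a,\xi_1,\dots,\xi_r)\bigr|
\le C_3(a+2)^g\,t^{g/B-1/2}\le C_3(a+2)^{g-d/4},
\]
where $C_3$ depends only on $G$. We take $d$ so large that the right-hand side is at most $1/4$ for all $a\in\N$. Then $G(a,w)$ is a non-negative integer less than $1$, so it vanishes. The corresponding integer solution satisfies $|m_i|\le(t+1)/D\le t$.

To prove (ii), apply Lemma~\ref{lem:forward} to a zero $w\in(D\Z)^r$ of $G(a,\cdot)$. Along the resulting sequence, $f_a(t)\to-1/2$. On the other hand, if $t\in\frac12+\Z$, then $|\xi_1(t)|=1/\sin(\pi/t)$, and so $f_a(t)\ge1/2$. Both claims now follow from \eqref{eq:transfer}.
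\end{proof}

\section{Undecidability of the bifurcation problem}\label{sec:undecidable}
The exponent $d$ in Proposition~\ref{prop:encoding} is fixed before the integer $M$ in Theorem~\ref{thm:realization} is chosen. We can therefore make the error in the splitting smaller than the values of the cosine sum that have to be detected.

\begin{theorem}\label{thm:reduction}
Let $S\subset\N$ be recursively enumerable. There are an integer $n$, a polynomial vector field $X$ and a computable sequence of polynomial vector fields $Y_a$, $a\in\N$, all with rational coefficients and of degree at most $n$, with the following properties.
\begin{itemize}
\item[(i)] For all $a\in\N$ and $0<\epsilon\le1$, the field $X+\epsilon Y_a$ is as described in Proposition~\ref{prop:portrait}.
\item[(ii)] If $a\notin S$, then $X+\epsilon Y_a$ is structurally stable on $\Disc$ for all $0<\epsilon\le1$.
\item[(iii)] If $a\in S$, then $X+\epsilon Y_a$ has a saddle connection for infinitely many $\epsilon\in(0,1]$.
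\end{itemize}
\end{theorem}
\begin{proof}
Take $P$ from Theorem~\ref{thm:DPRM}, and then $d$, $\Phi_k$, $c_k(a)$ and $F_a$ from Proposition~\ref{prop:encoding}. Apply Theorem~\ref{thm:realization} to these phases, with $M\ge2d+2$. Put
\[
\widetilde Y_a=Y^0+\sum_kc_k(a)Y^k,
\]
and let $\Delta_a(t)$ be the splitting of $X+t^{-M}\widetilde Y_a$, for $t\ge1$. Since $t^{-M/2}\le t^{-d-1}$, we have
\[
\Delta_a(t)=\pi t^{-M/2}\bigl(F_a(t)+\mathcal O(t^{-d-1})\bigr),
\]
uniformly in $a$. Also $|F_a|\le K$. Hence there is a positive integer $t_1$, independent of $a$, such that for $t\ge t_1$
\begin{equation}\label{eq:sign}
|\Delta_a(t)|<2\pi,\qquad\text{and}\qquad
\Delta_a(t)F_a(t)>0\ \text{ whenever }|F_a(t)|\ge t^{-d}.
\end{equation}
Define
\[
t_a=t_1+(a+2)^d,\qquad Y_a=t_a^{-M}\,\widetilde Y_a .
\]
The coefficients of $Y_a$ are fixed elements of $\Q(a)$. So the sequence $Y_a$ is computable and has bounded degree. The fields $X+\epsilon Y_a$ with $0<\epsilon\le1$ are exactly the fields $X+t^{-M}\widetilde Y_a$ with $t=t_a\epsilon^{-1/M}\ge t_a$. Thus (i) follows from Proposition~\ref{prop:portrait}.

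If $a\notin S$, then $F_a(t)\ge t^{-d}$ for all $t\ge t_a$, by Proposition~\ref{prop:encoding}(i). By \eqref{eq:sign}, $0<\Delta_a(t)<2\pi$. Proposition~\ref{prop:criterion} gives (ii).

If $a\in S$, then Proposition~\ref{prop:encoding}(ii) and \eqref{eq:sign} show that $\Delta_a$ takes both signs for arbitrarily large $t$. Being continuous, it has arbitrarily large zeros. Proposition~\ref{prop:criterion} gives (iii).
\end{proof}

\begin{remark}
We have not computed constants such as $t_1$. This does not affect the computability of $Y_a$: there are finitely many of them, and they do not depend on $a$.
\end{remark}

\begin{theorem}\label{thm:undecidable}
There are an integer $n$ and a planar polynomial vector field $X$, with rational coefficients and of degree at most $n$, for which the following statements hold. In both, the input is a polynomial vector field $Y$ with rational coefficients and of degree at most $n$.
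\begin{itemize}
\item[(i)] No algorithm decides whether $X+\epsilon Y$ is structurally stable on $\Disc$ for all $0<\epsilon\le1$. Likewise, no algorithm decides whether $X+\epsilon Y$ has a saddle connection for some $0<\epsilon\le1$.
\item[(ii)] No algorithm computes a rational number $\epsilon_0(Y)\in(0,1]$ such that, whenever $X+\epsilon Y$ has a saddle connection for some $\epsilon\in(0,1]$, it has one for some $\epsilon\in[\epsilon_0(Y),1]$.
\end{itemize}
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:reduction} to a recursively enumerable set $S$ for which membership is undecidable. Either algorithm in (i), applied to $Y_a$, would decide whether $a\in S$.

Suppose that there is an algorithm as in (ii), and let $a\in S$. Then there is a saddle connection at some $t$ with $t_a\le t\le t_a/\epsilon_0(Y_a)$. By Proposition~\ref{prop:criterion} and \eqref{eq:sign}, we have $\Delta_a(t)=0$, and hence $|F_a(t)|<t^{-d}$. By Proposition~\ref{prop:encoding}(i), the equation $P(a,m)=0$ has an integer solution with $\max_i|m_i|\le t_a/\epsilon_0(Y_a)$. Checking these finitely many $m$ would again decide whether $a\in S$.
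\end{proof}

\section{Discussion and Conclusions}\label{sec:conclusions}
We have shown that the bifurcation problem for planar polynomial vector fields has no algorithmic solution, even in a fixed degree and with a single parameter that enters linearly. The individual systems are as simple as one could wish: their equilibria are known explicitly and they have no limit cycles. The difficulty is not one of recognizing that a real number is exactly zero either. In Theorem~\ref{thm:reduction}, the splitting is either positive throughout or changes sign infinitely often. What cannot be decided is whether a certain separatrix goes to the same sink for every value of the parameter.

Two questions are left open. How small can the degree be? And what happens for a single vector field, or on a closed parameter interval?

As to the first, our degree is very large, since each monomial in each phase uses its own layers. The result says nothing about quadratic systems, for which Coppel's question was originally posed.

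As to the second, our construction needs the limit $\epsilon\to0$, in which the pencil approaches the degenerate field $X$. Large solutions of the Diophantine equation can only be seen close to this limit. The method therefore does not tell us whether structural stability of a single planar polynomial vector field with rational coefficients is decidable.

\end{document}
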